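\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Minors, Galois groups and unique factorization]{Minors, Galois Groups and Unique Factorization of nondegenerate multidimensional Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
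\maketitle

\section{Introduction}

Hopf's lemma says that a complex multilinear map $V_1\times\dots\times V_p\to V_0$ without zero divisors satisfies $\dim V_0-1\ge\sum_{i=1}^p(\dim V_i-1)$. The maps which attain the bound are the nondegenerate matrices of boundary format of \cite{GKZ}. The basic example is the multiplication of binary forms. Dionisi and Ottaviani \cite{DO} proved that the hyperdeterminant of these matrices is multiplicative under convolution, so that they can be composed like invertible square matrices. In this paper we find all the relations of this composition, and we prove two classification theorems for three-dimensional matrices. The three results hold for \emph{every} nondegenerate matrix, with no assumption of generality.

The first result concerns minors. A bilinear map without zero divisors is the same thing as a $1$-generic matrix of linear forms, say of size $v\times w$. Eisenbud \cite{E} proved that its minors of order $r+1$ have codimension at least $v+w-1-2r$. We classify the cases of equality, in any number of variables (theorem \ref{minors}). They are the maximal minors, the minors of a Hankel matrix, and the submaximal minors of a symmetric matrix. This is an analogue of Martens' theorem on special divisors \cite{M}, with Hankel matrices in the place of hyperelliptic curves.

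The second result concerns the equation $A(u,v)=p$. If $A$ is a nondegenerate bilinear map $\CC^{a+1}\times\CC^{b+1}\to\CC^{a+b+1}$ and $p$ is general, there are $d=\binom{a+b}{a}$ solutions up to scaling. We compute their Galois group (theorem \ref{galois}). It is $S_{a+b}$ for the multiplication of binary forms, the Weyl group of type $D_{d/2}$ for every other symmetric map, and the full group $S_d$ in all the remaining cases. This also gives the Galois group of the likelihood equations of every hyperplane arrangement with normal crossings (corollary \ref{arr}).

The third result is a unique factorization theorem for convolution, with any number of indices (theorem \ref{ritt}). Two factorizations of a nondegenerate matrix of boundary format into prime matrices differ only in the bracketing of products of binary forms. The model for this statement is Ritt's theory of the composition of polynomials \cite{R}. Remark \ref{contro} shows that new relations appear one dimension above the boundary format.

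The proofs have one idea in common. In a complete family of nondegenerate matrices of boundary format, the hyperdeterminant is a section without zeros of a line bundle. This forces the Harder--Narasimhan slopes of the bundles in the family to form arithmetic progressions (proposition \ref{slopes}). A large locus of small rank, or a second factorization, produces a family of submatrices which is too large for this constraint. The symmetric case needs a separate argument on the determinantal hypersurface.

The closest earlier results are about matrices of rank one. Dolgachev and Kapranov \cite{DK}, Vall\`es \cite{V}, and Ancona and Ottaviani \cite{AO} studied unstable hyperplanes and Torelli theorems for Steiner bundles. In particular, it is known that only Schwarzenberger bundles have infinitely many unstable hyperplanes. This is the case $r=1$ of theorem \ref{minors} in boundary format (see also \cite{DPW} for large rank one loci). We know of no earlier classification for $r\ge2$. In geometric terms, theorem \ref{galois} gives the monodromy of all finite linear projections of $\PP^a\times\PP^b$ onto $\PP^{a+b}$. For curves and hypersurfaces, the size of the set of projections with small monodromy is studied in \cite{PS} and \cite{CCM}. We do not compute the Galois group for matrices with more than three indices.

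\section{Notations and preliminaries}

We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. Let $\dim V_i=k_i+1$. We regard a multidimensional matrix as a multilinear map $A\colon V_1\times\dots\times V_p\to V_0$, so that the convolution of \cite{DO} is the substitution of one map into an argument of another.

\begin{defin}
The matrix $A$ is \emph{nondegenerate} if $A(v_1,\dots,v_p)\ne0$ whenever all the $v_i$ are nonzero. It is \emph{of boundary format} if $k_0=k_1+\dots+k_p$. As in \cite{AO}, it is an \emph{identity} if it is isomorphic to the multiplication
\[S^{k_1}\CC^2\times\dots\times S^{k_p}\CC^2\to S^{k_1+\dots+k_p}\CC^2 .\]
\end{defin}

A nondegenerate $A$ defines a morphism $\phi_A\colon\prod_{i\ge1}\PP(V_i)\to\PP(V_0)$, which is finite because $\phi_A^*\OO(1)$ is ample. So the values of $A$ span a space of dimension at least $k_1+\dots+k_p+1$. This is \emph{Hopf's lemma}. In boundary format $\phi_A$ is surjective.

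We use two properties of the hyperdeterminant $\Det$ of boundary format (\cite[chapter 14]{GKZ}, \cite[section 3]{DO}). It is nonzero exactly on the nondegenerate matrices. If $N$ is its degree, it is a polynomial map, equivariant for $\prod GL(V_i)$, with values in
\begin{equation}\label{weight}
(\det V_0)^{N/(k_0+1)}\otimes\bigotimes_{i=1}^p(\det V_i)^{-N/(k_i+1)}.
\end{equation}

We write a nondegenerate bilinear map $U\times V\to P$ as a product. For subspaces $K\subset U$ and $L\subset V$, the span of their products is $KL$. We always assume
\[\dim U=a+1,\qquad\dim V=b+1,\qquad P=UV,\qquad\dim P=m+1,\]
with $a,b\ge1$. The map is \emph{symmetric} if there is an isomorphism $\alpha\colon U\to V$ such that $u\,\alpha(u')=u'\alpha(u)$ for all $u,u'$.

Each $z\in P^*$ is a bilinear form $z(uv)$, with kernels $U_z\subset U$ and $V_z\subset V$. In this way the product becomes a $1$-generic matrix of linear forms on $\PP(P^*)$, and the identities become the Hankel matrices. Let $\Gamma_r\subset\PP(P^*)$ be the scheme defined by the minors of order $r+1$.

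\begin{prop}[Eisenbud \cite{E}]\label{bound}
Let $1\le r\le\min(a,b)$. At a point $z$ of rank $r$ the embedded tangent space of $\Gamma_r$ is $\PP((U_zV_z)^\perp)$, and $\dim U_zV_z\ge a+b+1-2r$. Every component of $\Gamma_r$ has codimension at least $a+b+1-2r$.
\end{prop}

\begin{proof}
The tangent space is the usual one of a determinantal scheme, and the inequality is Hopf's lemma. For the last assertion, apply this at a general point of the component, with its rank in the place of $r$.
\end{proof}

The next lemma contains the known case of rank one. We prove it in the form that we need. The argument with valuations is taken from \cite{BSZ}.

\begin{lemma}\label{rankone}
Let $U\times V\to P$ be nondegenerate of boundary format, and let $F$ be the function field of a curve. Let $\xi,\eta,\zeta$ be linear maps from $U,V,P$ to $F$ with $\zeta(uv)=\xi(u)\eta(v)$. Assume that $\xi$ and $\eta$ are nonzero and not both of rank one. Then:
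\begin{enumerate}
\item[(i)] $\xi,\eta,\zeta$ are injective;
\item[(ii)] $\eta(V)=y\langle1,t,\dots,t^b\rangle$ for some $y\in F$ and $t\in F\setminus\CC$;
\item[(iii)] for any such $t$, we have $\xi(U)=x\langle1,t,\dots,t^a\rangle$ for some $x\in F$.
\end{enumerate}
In particular, if $\Gamma_1$ is infinite then the product is an identity.
\end{lemma}

\begin{proof}
Let $a'+1$ and $b'+1$ be the ranks of $\xi$ and $\eta$. Hopf's lemma gives $\rk\zeta\ge a'+b'+1$. If $\ker\xi\ne0$, then $\zeta$ kills $(\ker\xi)V$, which has dimension at least $a-a'+b$. Hence $\rk\zeta\le a'+1$ and $b'=0$. Then $\ker\eta\neq0$, and the same argument gives $a'=0$, which is excluded. So $\xi$ is injective, and likewise $\eta$. Now $\rk\zeta\ge\dim P$, which proves (i). We regard $U,V,P$ as subspaces of $F$.

We use the following remark. If $T\subset F$ has dimension $n+1$, $t\notin\CC$ and $\dim(T+tT)\le n+2$, then $T=x\langle1,t,\dots,t^n\rangle$ for some $x$. Indeed each of the successive requirements $tx\in T,\dots,t^nx\in T$ imposes at most one linear condition on $x\in T$.

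Fix a valuation of $F$ at a point of the smooth model of the curve. It takes $a+1$, $b+1$ and $a+b+1$ values on the nonzero elements of $U$, $V$ and $P$. The third set of values contains the sum of the first two. Hence the three sets are arithmetic progressions with the same difference. Let $K=\langle u,tu\rangle\subset U$ be the subspace on which the valuation takes its two largest values. On $KV$ it takes only the $b+2$ largest values of the third set, so $\dim(V+tV)\le b+2$. The remark gives (ii).

The chain $U\subset U+tU\subset\dots\subset U+\dots+t^bU=y^{-1}P$ is strictly increasing, because $t$ is transcendental. So each step has dimension one, and the remark gives (iii).

Finally, the generic point of a curve in $\Gamma_1$ provides maps $\xi,\eta,\zeta$ as in the statement.
\end{proof}

\section{Hyperdeterminants in complete families}

For a vector bundle on a smooth projective curve, $\mu$ is the degree divided by the rank. We list the Harder--Narasimhan slopes in nonincreasing order, each repeated according to the rank of its graded piece. Recall that tensor products of semistable bundles are semistable \cite[theorem 3.1.4]{HL}. The averaging in the next proof is a version for bundles of the computation of weights in \cite[section 2]{AO}.

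\begin{prop}\label{slopes}
Let $\cK,\cL,\cN$ be bundles of ranks $e+1$, $f+1$, $e+f+1$ on a smooth projective curve, and let $\cK\otimes\cL\to\cN$ be nondegenerate on every fibre. Then
\begin{equation}\label{mu}
\mu(\cN)=\mu(\cK)+\mu(\cL).
\end{equation}
If $e,f\ge1$, the slopes of the three bundles form arithmetic progressions with the same difference $-\delta\le0$. If moreover $\delta>0$, the three Harder--Narasimhan filtrations are complete flags, and $\cK_i\otimes\cL_j$ maps onto $\cN_{i+j}$. Here the index $i$ denotes the step of rank $i+1$.
\end{prop}

\begin{proof}
The hyperdeterminant is a section without zeros of the line bundle given by (\ref{weight}). So this line bundle has degree zero, which is (\ref{mu}).

Let $\kappa_i,\lambda_j,\nu_l$ be the slopes, indexed from $0$. The steps of $\cK$ and $\cL$ with slopes at least $\kappa_i$ and $\lambda_j$ have ranks at least $i+1$ and $j+1$. Their tensor product maps to the step of $\cN$ with slopes at least $\kappa_i+\lambda_j$. By Hopf's lemma this step has rank at least $i+j+1$, that is
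\begin{equation}\label{ineq}
\nu_{i+j}\ge\kappa_i+\lambda_j .
\end{equation}
Consider the positive numbers
\[p_{ij}=\binom ei\binom fj\int_0^1t^{i+j}(1-t)^{e+f-i-j}\,dt .\]
Their sums with $i$ fixed, with $j$ fixed and with $i+j$ fixed are $\frac1{e+1}$, $\frac1{f+1}$ and $\frac1{e+f+1}$. Therefore
\[\sum p_{ij}(\nu_{i+j}-\kappa_i-\lambda_j)=\mu(\cN)-\mu(\cK)-\mu(\cL)=0,\]
and all the inequalities (\ref{ineq}) are equalities. It follows that $\kappa_i-\kappa_{i+1}=\nu_{i+j}-\nu_{i+j+1}=\lambda_j-\lambda_{j+1}$ for $i<e$ and $j<f$. If this number $\delta$ is positive, the graded pieces have rank one. Then $\cK_i\otimes\cL_j$ maps to $\cN_{i+j}$, and it maps onto it by Hopf's lemma.
\end{proof}

\begin{defin}
Let $U\times V\to P$ be nondegenerate. A nonzero subspace $K\subset U$ is \emph{tight} if $\dim KV=\dim K+b$, that is if $K\times V\to KV$ is of boundary format. We denote by $T_r$ the set of tight subspaces of codimension $r$.
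\end{defin}

By Hopf's lemma $T_r$ is closed in the Grassmannian. If $K,K'$ are tight and $K\cap K'\neq0$, then $K+K'$ is tight, because
\[\dim (K+K')V\le\dim KV+\dim K'V-\dim (K\cap K')V\le\dim(K+K')+b .\]

\begin{lemma}\label{dimT}
A nonzero $u\in U$ lies in finitely many tight subspaces. Hence $\dim T_r\le r$.
\end{lemma}

\begin{proof}
Otherwise some complete curve parametrizes a nonconstant family of tight subspaces containing $u$. Its tautological bundle $\cK$ has rank at least two and negative degree, and it contains $\OO u$. Apply proposition \ref{slopes} with $\cL=V\otimes\OO$. We get $\delta=0$, so $\cK$ is semistable, a contradiction. Thus $\{(K,[u]):K\in T_r,\ u\in K\}$ is finite over $\PP(U)$, and $\dim T_r+a-r\le a$.
\end{proof}

We fix $V$, and call \emph{module} a pair $M=(M_1,M_2)$ of vector spaces with a bilinear map $M_1\times V\to M_2$. A module is \emph{square} of size $s$ if $\dim M_1=\dim M_2=s$ and $\dim KV\ge\dim K$ for all $K\subset M_1$. These are the semistable Kronecker modules of one slope. They form an abelian category in which the Jordan--H\"older theorem holds \cite{K}, and the words \emph{simple} and \emph{composition factor} refer to this category. The duality $M^*=(M_2^*,M_1^*)$ preserves it.

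Let the product be of boundary format and let $K$ be tight. By Hopf's lemma
\[F_K=(U/K,\;P/KV)\]
is square, and its square submodules correspond to the tight subspaces containing $K$.

\begin{lemma}\label{hom}
Let $U\times V\to P$ be nondegenerate of boundary format.
\begin{enumerate}
\item[(i)] If $S$ is a simple square module of size $s\le a$, then $\dim\Hom((U,P),S)\le1$.
\item[(ii)] If $\Sigma$ is a finite set of simple square modules, there are finitely many tight $K$ such that all the composition factors of $F_K$ belong to $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi=(\psi_1,\psi_2)$ be a nonzero homomorphism. The kernel $K$ of $\psi_1$ is nonzero, so $\rk\psi_2\le\codim KV\le\codim K=\rk\psi_1$. The image of $\psi$ is then a square submodule of $S$, and so $\psi$ is surjective.

Two independent homomorphisms would therefore give surjections $U\otimes\OO\to S_1\otimes\OO(1)$ and $P\otimes\OO\to S_2\otimes\OO(1)$ on $\PP^1$. Their kernels $\cK$ and $\cN$ have the same degree $-s$ and different ranks $a+1-s$ and $a+b+1-s$. The product $\cK\otimes V\to\cN$ is nondegenerate on every fibre. This contradicts (\ref{mu}).

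(ii) We use induction on $\dim U$, the case $\dim U=1$ being trivial. If $K\ne U$, choose a maximal proper tight subspace $K'\supset K$. Then $F_{K'}$ is a simple quotient of $F_K$ of size at most $a$. By (i) there are finitely many possibilities for $K'$. Now apply the inductive hypothesis to $K'\times V\to K'V$.
\end{proof}

\begin{thm}\label{cover}
Let $U\times V\to P$ be nondegenerate, not necessarily of boundary format. If $\dim T_r=r$ for some $r$ with $1\le r\le a-1$, then the product is an identity.
\end{thm}

\begin{proof}
Take the smallest such $r$, and put $e=a-r\ge1$. By minimality, a general $u\in U$ lies in no proper tight subspace of codimension less than $r$. Let $T\subset T_r$ be an irreducible component of dimension $r$. By lemma \ref{dimT} the variety $I=\{(K,[u]):K\in T,\ u\in K\}$ is finite and surjective over $\PP(U)$.

This map is not birational. Otherwise it would be an isomorphism, and $I\to T$ would be a nonconstant morphism from $\PP^a$ with fibres of positive dimension. So a general $u$ lies in two distinct subspaces $K,K'\in T$. Their sum is tight and has smaller codimension, hence it is $U$. We conclude that the product is of boundary format. We also get $a+1\le2e+1$, that is $r\le e$.

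A general $K\in T$ is maximal among the proper tight subspaces, so $F_K$ is simple of size $r$. A tangent vector to $T$ at $K$ is a map $K\to U/K$. Its image under the morphism $K\mapsto KV$ is a map $KV\to P/KV$. Differentiating the inclusions $Kv\subset KV$, for $v\in V$, shows that these two maps form a homomorphism $(K,KV)\to F_K$. Since $r\le e$, lemma \ref{hom}(i) applies to $K\times V\to KV$, and it gives $r=\dim T\le1$.

So there are infinitely many tight hyperplanes $K$. Each hyperplane $KV\subset P$ defines a form of rank one with kernel $K$, and lemma \ref{rankone} ends the proof.
\end{proof}

\section{The minors of a nondegenerate matrix}

For maximal minors the bound of proposition \ref{bound} is the generic codimension, and it is always attained. The following theorem settles all the other minors.

\begin{thm}\label{minors}
Let $U\times V\to P$ be nondegenerate, not necessarily of boundary format, and let $1\le r<\min(a,b)$. Then $\Gamma_r$ has a component of codimension $a+b+1-2r$ if and only if one of the following holds:
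\begin{enumerate}
\item[(i)] the product is an identity;
\item[(ii)] $a=b=r+1$ and the product is symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
For an identity, $\Gamma_r\subset\PP^{a+b}$ contains the $r$-th secant variety of the rational normal curve, which has dimension $2r-1$. Symmetric matrices of corank at least two have codimension three, and in case (ii) they meet $\PP(P^*)$ because $m\ge4$. Together with proposition \ref{bound}, this shows that both conditions are sufficient.

Conversely, let $\Gamma$ be a component of the stated codimension. Assume $a\ge b$ and put $e=a-r$, $f=b-r$, so that $e\ge f\ge1$. By proposition \ref{bound} a general $z\in\Gamma$ has rank $r$, and
\[\dim U_zV_z=e+f+1,\qquad\dim\Gamma=m-e-f-1 .\]

\emph{First case: $e\ge2$.} Let $Y$ be the closure, in the product of two Grassmannians, of the set of these pairs $(U_z,V_z)$. By semicontinuity and Hopf's lemma, $\dim KL=e+f+1$ for \emph{every} $(K,L)\in Y$. Let $T$ be the image of $Y$ in the first Grassmannian. The forms with $U_z=K$ lie in $\PP((KV)^\perp)$. So for general $K\in T$
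\[\dim T\ \ge\ \dim\Gamma-(m-\dim KV)\ =\ r+(\dim KV-\dim K-b)\ \ge\ r .\]
If $\dim T=r$ then $T\subset T_r$, and theorem \ref{cover} gives (i). We assume $\dim T>r$ and look for a contradiction.

Let $J\to Y$ and $I\to T$ be the projective bundles with fibres $\PP(K)$. We have maps of irreducible varieties $J\to I\to\PP(U)$, and $\dim I>a$. Let $(K,L,[u])$ be a general point of $J$. At this point the fibre of $J\to\PP(U)$ has larger dimension than the fibre of $J\to I$. So there is an irreducible complete curve through the point on which $[u]$ is constant and $K$ is not.

On the normalization of this curve we have bundles $\cK,\cL,\cN$, with fibres $K,L,KL$, as in proposition \ref{slopes}. The bundle $\cK$ has negative degree, and $\OO u\subset\cK\subset U\otimes\OO$. Hence its largest slope is $0$, $\delta>0$, and $\cK_0=\OO u$. Taking the fibre at our point, we obtain complete flags of $K$, $L$ and $N=KL$ such that
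\begin{equation}\label{flags}
K_iL_j=N_{i+j}\qquad(0\le i\le e,\ 0\le j\le f),
\end{equation}
with $K_0=\CC u$. So, for a fixed general $(K,L)\in Y$, the lines $K_0$ of the flags satisfying (\ref{flags}) are dense in $\PP(K)$.

On the other hand, the hyperplane $N_{e+f-1}=K_{e-1}L=KL_{f-1}$ defines a form of rank one for the product $K\times L\to N$. This form determines $L_{f-1}$, which is its kernel in $L$. It then determines all the $K_i$ by descending induction, because (\ref{flags}) gives
\[K_{i-1}=\{x\in K_i:\ xL\subset K_iL_{f-1}\}.\]
By proposition \ref{bound}, the forms of rank one in $\PP(N^*)$ make up a variety of dimension at most one. So $K_0$ moves in a set of dimension at most one. This contradicts $e\ge2$.

\emph{Second case: $e=f=1$.} Now $a=b=r+1$. Let $\Delta=\Gamma_a$ be the zero scheme of the determinant, and let
\[X=\{([z],[u]):z(uV)=0\}\subset\PP(P^*)\times\PP(U).\]
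By nondegeneracy $X$ is a projective bundle over $\PP(U)$, of dimension $m-1$. Its Picard group is generated by the hyperplane classes $H$ of $\PP(P^*)$ and $h$ of $\PP(U)$. It is a complete intersection of $a+1$ divisors of class $H+h$, so its canonical class is $(a-m)H$.

The image $\Delta$ of $X$ is an irreducible hypersurface. By proposition \ref{bound} the open set $\Delta^\circ=\Delta\setminus\Gamma_{a-1}$ is smooth, and its complement has codimension at least two in $\Delta$. The map $X\to\Delta$ is an isomorphism over $\Delta^\circ$. Let $\mathcal U$ and $\mathcal V$ be the line bundles on $\Delta^\circ$ with fibres $U_z$ and $V_z$. The adjugate matrix has entries of degree $a$, and it gives a section without zeros of $\mathcal U\otimes\mathcal V(a)$. Hence
\[\mathcal U\otimes\mathcal V\simeq\OO(-a).\]

The fibre of $X$ over a general point of $\Gamma$ is a line $\ell$, with $H\cdot\ell=0$ and $h\cdot\ell=1$. Since $\dim\Gamma=m-3$, these lines sweep out a prime divisor $E\subset X$, which is a $\PP^1$-bundle over a smooth open subset of $\Gamma$. The canonical class of $X$ is trivial on $\ell$, so adjunction gives $E\cdot\ell=-2$. Thus $E$ has class $nH-2h$ for some integer $n$. As $E$ does not meet $\Delta^\circ$, we get $\mathcal U^{\otimes2}\simeq\OO(-n)$. Therefore $\mathcal U\simeq\mathcal V(a-n)$.

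Consider on $\PP(P^*)$ the cokernels of the matrix and of its transpose:
\[0\to U\otimes\OO(-1)\to V^*\otimes\OO\to\cF\to0,\qquad
0\to V\otimes\OO(-1)\to U^*\otimes\OO\to\cF'\to0 .\]
They are maximal Cohen--Macaulay sheaves on $\Delta$, so they are determined by their restrictions $\mathcal V^*$ and $\mathcal U^*$ to $\Delta^\circ$. Hence $\cF$ is a twist of $\cF'$. Both $\cF(j)$ and $\cF'(j)$ have sections exactly for $j\ge0$, so $\cF\simeq\cF'$.

The rest is the standard criterion for a symmetric determinantal representation (see \cite{KV}). The isomorphism lifts to the two resolutions, because $H^0(\cF)=V^*$ and $H^0(\cF')=U^*$. This gives isomorphisms $\alpha,\beta\colon U\to V$ with $u\,\beta(u')=u'\alpha(u)$. Putting $u'=u$ and using nondegeneracy, we find $\alpha=\beta$. So (ii) holds.
\end{proof}

\section{The Galois group of a matrix of boundary format}

Let $A\colon U\times V\to P$ be nondegenerate of boundary format. The morphism $\phi_A\colon\PP(U)\times\PP(V)\to\PP(P)$ has degree $d=\binom{a+b}a$. We denote by $G_A\subset S_d$ its monodromy group. It is transitive, and it equals the Galois group of the normal closure of the extension of function fields \cite{H}.

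\begin{thm}\label{galois}
Let $A\colon U\times V\to P$ be nondegenerate of boundary format.
\begin{enumerate}
\item[(i)] If $A$ is an identity, then $G_A$ is $S_{a+b}$, acting on the subsets with $a$ elements.
\item[(ii)] If $A$ is symmetric and is not an identity, then $G_A$ is the Weyl group $W(D_{d/2})$, acting on the $d$ vectors $\pm\varepsilon_i$.
\item[(iii)] In all the other cases $G_A=S_d$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i) a fibre consists of the ways to choose $a$ of the roots of a general binary form of degree $a+b$, and the claim is clear. Assume that $A$ is not an identity and that $a\ge b$. Then $b\ge2$, because for $b=1$ the locus $\Gamma_1$ is infinite.

Let $R$ be the zero scheme of the Jacobian of $\phi=\phi_A$. It is a divisor, and $B=\phi(R)$ is a hypersurface. Since $\PP(P)$ is simply connected, $G_A$ is generated by the conjugates of the local monodromies at general points of the components of $B$. We compute these.

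The image of $d\phi$ at $([u],[v])$ is $(uV+Uv)/\CC uv$. So the projectivized dual of its cokernel is the scheme
\[Z=\{([z],[u],[v]):z(uV)=0,\ z(Uv)=0\}.\]
The projection $Z\to R$ is surjective with linear fibres. It is an isomorphism of schemes over the open set where $d\phi$ has corank one. By proposition \ref{bound}, the part of $Z$ where $z$ has rank $r$ has dimension at most
\[(2r-1)+(a-r)+(b-r)=a+b-1=\dim R .\]
Hence over a general point $([u],[v])$ of any component of $R$ there is a single $[z]$. Moreover $[z]$ is general in a component of codimension $a+b+1-2r$ of $\Gamma_r$, where $r=\rk z\le b$.

By theorem \ref{minors}, if $A$ is not symmetric then $r=b$ and $V_z=\CC v$. If $A$ is symmetric, we identify $U$ with $V$, and $r$ is $a$ or $a-1$. The diagonal has dimension $a<\dim R$, so $u$ and $v$ are independent. Hence $r=a-1$ and $V_z=\langle u,v\rangle$.

We claim that $R$ is reduced at such a point. In both cases, near the corresponding point of $Z$, the form $z$ annihilates a subbundle of $V\otimes\OO_Z$ of rank $b+1-r$, spanned by $v$ or by $u,v$. So locally $Z$ maps to the \emph{scheme} $\Gamma_r$, and it is the product of the two projectivized kernel bundles over that scheme. By proposition \ref{bound}, $\Gamma_r$ is smooth at $[z]$. This proves the claim. The ramification index is therefore two.

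Let $[p]$ be general in a component of $B$. All the points of $R$ over $[p]$ are general in their components. At each of them the image of $d\phi$ is the tangent space of $B$, by generic smoothness. So they all have the same $[z]$, namely the tangent hyperplane of $B$ at $[p]$.

If $A$ is not symmetric, $z$ determines $[v]$, and then $[uv]=[p]$ determines $[u]$. So there is only one ramification point over $[p]$, and the local monodromy is a transposition. A transitive group generated by transpositions is $S_d$. This proves (iii).

If $A$ is symmetric, the map $S^2V_z\to P$ is injective by Hopf's lemma. So $z$ and $p$ determine the unordered pair $\{[u],[v]\}$. There are exactly two ramification points over $[p]$, and the involution $([u],[v])\mapsto([v],[u])$ exchanges them. Label a general fibre by $\pm\varepsilon_1,\dots,\pm\varepsilon_{n}$, where $n=d/2$, so that the involution is the change of sign. Each local monodromy is then the reflection in a root $\varepsilon_i\pm\varepsilon_j$ with $i\ne j$. Thus $G_A$ is a reflection subgroup of $W(D_n)$.

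By transitivity the pairs $\{i,j\}$ which occur form a connected graph. Choose a spanning tree and change the signs of the $\varepsilon_i$ so that its reflections generate $S_n$. This subgroup is not transitive on the $\pm\varepsilon_i$, so $G_A$ also contains the reflection in some $\varepsilon_i+\varepsilon_j$. Hence $G_A=W(D_n)$.
\end{proof}

\begin{remark}
If $A$ is not an identity then $d\ge6$. If it is also symmetric then $a\ge3$ and $d\ge20$, since for $a=2$ the locus $\Gamma_1$ would be a curve. So the general equation $A(u,v)=p$ is solvable by radicals only when $A$ is an identity and $a+b\le4$.
\end{remark}

\begin{cor}
Let $A\colon U\times V\to P$ be nondegenerate and not symmetric, with $\dim UV>a+b+1$. Then a general product $uv$ determines $u$ and $v$ up to scalars.
\end{cor}

\begin{proof}
If $a=b=1$ then $P=U\otimes V$, so we exclude this case. The image $Y$ of $\phi_A$ is not a linear space. Suppose that $\phi_A$ is not birational onto $Y$. Let $A'$ be the composition of $A$ with a general projection onto a space of dimension $a+b+1$. It is nondegenerate, and $\phi_{A'}$ factors through $Y$ into two maps of degree at least two. So $G_{A'}$ is imprimitive.

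For $a\ne b$ the group in theorem \ref{galois}(i) is primitive, and for $a=b$ an identity is symmetric. Hence $A'$ is symmetric, and its locus $\Gamma_{a-1}$ has codimension three. This locus is a general linear section of the locus $\Gamma_{a-1}$ of $A$, which must then have a component of codimension three. By theorem \ref{minors} $A$ is symmetric, a contradiction.
\end{proof}

\begin{cor}\label{arr}
Let $\ell_0,\dots,\ell_n$ be linear forms on $\PP^a$, with $n\ge a+2$, such that any $a+1$ of them are independent. For general exponents $p_i$ with $\sum p_i=0$, the function $\prod\ell_i^{p_i}$ has $d=\binom{n-1}a$ critical points outside the hyperplanes. Their Galois group is:
\begin{enumerate}
\item[(i)] $S_{n-1}$, if the points $[\ell_i]$ lie on a rational normal curve;
\item[(ii)] $W(D_{d/2})$, if they do not, but $n=2a+1$ and $\sum c_i\ell_i^2=0$ for some nonzero constants $c_i$;
\item[(iii)] $S_d$, in all the other cases.
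\end{enumerate}
\end{cor}

\begin{proof}
We use the matrix attached to the arrangement in \cite{DK}. The forms embed $U=\CC^{a+1}$ in $\CC^{n+1}$. Put $V=U^\perp$, so that $b=n-a-1$. A nonzero vector of $U$ has at most $a$ zero coordinates, and one of $V$ has at most $b$. So the coordinatewise product $U\times V\to\{\sum p_i=0\}$ is nondegenerate of boundary format. The point $[u]$ is critical exactly when $(p_i/u_i)\in V$. Thus the critical points form the fibre of $\phi_A$ over $[p]$.

The coordinates $u_iv_i$ are forms of rank one. If $A$ is an identity they are evaluations at points of $\PP^1$, so the $[\ell_i]$ lie on a rational normal curve. Conversely, let $U$ consist of the values of the polynomials of degree at most $a$ at points $t_i$. Then $V$ consists of the vectors $(g(t_i)/\prod_{j\ne i}(t_i-t_j))$ with $\deg g\le b$, and $A$ is an identity.

Finally, $A$ is symmetric exactly when some isomorphism $U\to V$ has the form $(u_i)\mapsto(c_iu_i)$. This means that $n=2a+1$ and $\sum c_i\ell_i^2=0$ with all $c_i\neq0$. Now apply theorem \ref{galois}.
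\end{proof}

\section{The unique factorization theorem for matrices of boundary format}

We first show that one associativity relation characterizes the multiplication of binary forms.

\begin{thm}\label{assoc}
Let $U\times V\to P$ and $V\times W\to Q$ be nondegenerate of boundary format, with $\dim W=c+1$ and $a,b,c\ge1$. Let
\[Z=\big((P\otimes W)\oplus(U\otimes Q)\big)\big/\langle uv\otimes w-u\otimes vw\rangle .\]
Then $\dim Z\le a+b+c+1$. If equality holds, the trilinear map $U\times V\times W\to Z$ is an identity.
\end{thm}

\begin{proof}
An element $z\in Z^*$ is a pair of bilinear forms on $P\times W$ and $U\times Q$ with $z(uv,w)=z(u,vw)$. Let $K\subset U$ and $L\subset W$ be their kernels, and suppose that $z$, $K$ and $L$ are all nonzero. The first form kills $KV$ and the second kills $VL$. Computing their ranks and using Hopf's lemma, we find
\[\codim L\le\codim KV\le\codim K\le\codim VL\le\codim L .\]
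So $K$ and $L$ are tight, of the same codimension $r\ge1$, and $z$ induces an isomorphism $F_K\simeq F_L^*$, where $F_L=(W/L,Q/VL)$.

Let $Y_r$ be the constructible set of the pairs $(K,L)$ of codimension $r$ which arise in this way. By lemma \ref{hom}(ii), applied to $W$, each $K$ occurs with finitely many $L$. So $\dim Y_r\le r$ by lemma \ref{dimT}. Now consider
\[D=\{([u],[w]):Pw+uQ\ne Z\}\subset\PP(U)\times\PP(W).\]
It is the union of the products $\PP(K)\times\PP(L)$ over all the $Y_r$. The part coming from $Y_r$ has dimension at most
\begin{equation}\label{count}
\dim Y_r+(a-r)+(c-r)\le a+c-r .
\end{equation}
In particular $D$ is a proper subset.

On $\PP(U)\times\PP(W)$ define a bundle $\mathcal A$ by
\[0\to V\otimes\OO(-1,-1)\to\big(P\otimes\OO(0,-1)\big)\oplus\big(Q\otimes\OO(-1,0)\big)\to\mathcal A\to0,\]
where $v\mapsto(uv,vw)$. It has rank $a+b+c+1$ and determinant $\OO(-c,-a)$. The rule $(p,q)\mapsto pw-uq$ defines a map $\mathcal A\to Z\otimes\OO$, which is surjective exactly outside $D$. This proves the inequality.

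If equality holds, $D$ is the zero locus of a section of $\OO(c,a)$, so $\dim D=a+c-1$. By (\ref{count}), $Y_1$ is infinite. When $K$ and $L$ are hyperplanes, $z$ is a product of three linear forms. So $\PP(Z^*)$ contains an irreducible curve of such products. Let $F$ be its function field. Its generic point is a linear map $Z\to F$ of the form $uvw\mapsto\xi(u)\eta(v)\omega(w)$, where $\xi,\eta,\omega$ are nonzero and not all of rank one.

Lemma \ref{rankone} applies to one of the pairs $(\xi,\eta)$ and $(\omega,\eta)$. It shows that $\eta$ is injective, so it applies to both. Hence $\xi,\eta,\omega$ identify $U,V,W$, up to factors in $F$, with the polynomials of degree at most $a,b,c$ in the same function $t$. The image of $Z\to F$ then has dimension $a+b+c+1$. So this map is injective, and the trilinear map is an identity.
\end{proof}

From now on $A\colon V_1\times\dots\times V_p\to V_0$ is nondegenerate of boundary format, with $p\ge2$ and all $k_i\ge1$.

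\begin{defin}
A \emph{factorization} of $A$ is an expression of $A$ as an iterated convolution of matrices of boundary format, each with at least two arguments. The factors sit at the inner vertices of a rooted tree with leaves $1,\dots,p$. We identify two factorizations if they differ by isomorphisms of the intermediate spaces. The matrix $A$ is \emph{prime} if it has no factorization with more than one factor.
\end{defin}

An identity has one factorization for each tree, obtained by \emph{bracketing} the product of binary forms.

Let $I\subset\{1,\dots,p\}$ be nonempty and put $k_I=\sum_{i\in I}k_i$. Let $V_I$ be the image of the map
\[\bigotimes_{i\in I}V_i\to\Hom\Big(\bigotimes_{j\notin I}V_j,\ V_0\Big)\]
induced by $A$. We call \emph{pure} the images of the nonzero decomposable tensors. They are nonzero and they span $V_I$. For disjoint $I,J$ there are products $V_I\times V_J\to V_{I\cup J}$. These are associative and preserve pure vectors. By the definition of $V_I$, a nonzero element of $V_I$ has a nonzero product with some pure element of $V_J$.

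Hopf's lemma gives $\dim V_I\ge k_I+1$. We say that $I$ is a \emph{block} if equality holds. In that case every nonzero vector of $V_I$ is pure. The singletons and the whole set are blocks. Two sets \emph{overlap} if they meet and neither contains the other.

In a factorization, let $I$ be the set of leaves below a vertex. The output space of this vertex has dimension $k_I+1$, and $A$ depends on $\bigotimes_{i\in I}V_i$ only through it. So $I$ is a block and this space is $V_I$. Conversely, the products above give a factorization for every family of pairwise nonoverlapping blocks which contains the singletons and the whole set. Thus factorizations correspond bijectively to such families. All the factors are nondegenerate, as is also shown in \cite{DO}. The blocks of the factor at a vertex correspond to the blocks of $A$ which are unions of children of that vertex.

\begin{prop}\label{overlap}
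If the blocks $I$ and $J$ overlap, then $I\setminus J$, $I\cap J$, $J\setminus I$ and all their unions are blocks, and $V_{I\setminus J}\times V_{I\cap J}\times V_{J\setminus I}\to V_{I\cup J}$ is an identity.
\end{prop}

\begin{proof}
Call the three spaces $U,V,W$, and let $a,b,c$ be the corresponding sums of the $k_i$. Put $P=V_I$ and $Q=V_J$.

Let $v\in V$ be nonzero, and choose $w$ with $vw\ne0$. Since $J$ is a block, $vw$ is pure. So $uvw\ne0$, and hence $uv\ne0$, for every pure $u$. Thus $\prod_{i\in I\setminus J}V_i\times V\to P$ is nondegenerate. Hopf's lemma gives $\dim V\le b+1$, so $I\cap J$ is a block.

Let $u\in U$ be nonzero, so that $uV\ne0$. Suppose that $V'=\{v:uv=0\}$ is nonzero. Multiplication by $u$ on $Q$ kills $V'W$ and has image $(uV)W$. The nonzero vectors of $V'$ and of $uV$ are pure, so Hopf's lemma applies to their products with the $V_i$ for $i\in J\setminus I$. It gives
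\[\dim Q\ge(\dim V'+c)+(\dim uV+c)=b+1+2c,\]
which is false. So $U\times V\to P$ is nondegenerate, $\dim U\le a+1$, and $I\setminus J$ is a block. In the same way $J\setminus I$ is a block.

Now $V_{I\cup J}$ is a quotient of the space $Z$ of theorem \ref{assoc}, and its dimension is at least $a+b+c+1$. So it equals $Z$, and the trilinear map is an identity. Every nonempty set of arguments of an identity is a block, which gives the claim about unions.
\end{proof}

\begin{lemma}\label{complete}
If $p\ge3$ and every nonempty subset is a block, then $A$ is an identity.
\end{lemma}

\begin{proof}
Apply proposition \ref{overlap} to $I=\{1,\dots,p-1\}$ and $J=\{p-1,p\}$. With $U=V_{I\setminus J}$, the map $U\times V_{p-1}\times V_p\to V_0$ is an identity. This settles $p=3$. For $p>3$ the map $V_1\times\dots\times V_{p-1}\to V_I$ is an identity by induction.

We get two identifications of $U$ with $S^a\CC^2$, where $a=k_{I\setminus J}$. In both, the kernels in $U$ of the forms of rank one of $U\times V_{p-1}\to V_I$ are the hyperplanes of binary forms vanishing at a point. A linear automorphism of $S^a\CC^2$ which preserves this rational normal curve of hyperplanes comes from $GL_2$. So the two identifications agree after a change of variables, and $A$ is an identity.
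\end{proof}

\begin{thm}\label{ritt}
Every nondegenerate matrix $A$ of boundary format has a unique factorization with the following two properties:
\begin{enumerate}
\item[(i)] each factor is prime or is an identity;
\item[(ii)] every factorization which satisfies {\rm(i)} is obtained from this one by bracketing its identity factors.
\end{enumerate}
\end{thm}

\begin{proof}
We use the theorem on partitive families \cite{CHM}, which says the following. Let a family of nonempty subsets of a finite set contain the singletons and the whole set. Suppose that it contains the union, the intersection, the differences and the symmetric difference of any two overlapping members. Call a member \emph{strong} if it overlaps no member. Then the strong members form a tree, and every other member is a union of children of one vertex. Moreover, if at some vertex a union of at least two but not all of the children is a member, then every union of children of that vertex is a member.

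By proposition \ref{overlap} this applies to the blocks. Take the factorization given by the strong blocks. A factor which is not prime has at least three arguments, and every nonempty set of its arguments is a block. It is an identity by lemma \ref{complete}. This proves (i).

Consider any factorization which satisfies (i), and let $S$ be a strong block. Suppose that $S$ is not one of its vertices. Since $S$ overlaps no vertex, it is a union of at least two but not all of the children of the smallest vertex containing it. The factor at this vertex is not prime, so it is an identity. Then all the unions of children are blocks, and one of them overlaps $S$. This is a contradiction.

So the given factorization contains all the strong blocks. Its other vertices are unions of children at the identity factors of the strong tree, and they amount to bracketings of these factors. This proves (ii). Two factorizations with both properties refine each other, so they are equal.
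\end{proof}

\begin{cor}
Two factorizations of $A$ into prime matrices have the same number of factors. Their factors which are not identities are the same, up to isomorphism.
\end{cor}

\begin{proof}
A factorization of an identity with $q$ arguments into primes consists of $q-1$ bilinear identities.
\end{proof}

\begin{remark}\label{contro}
The boundary format is needed for this rigidity. Let $L_1,L_2,L_3$ be line bundles of degree at least three on an elliptic curve. The multiplication
\[H^0(L_1)\times H^0(L_2)\times H^0(L_3)\to H^0(L_1\otimes L_2\otimes L_3)\]
is a convolution of two bilinear multiplications in three different ways. Each of these bilinear maps is nondegenerate, its values span the target, and the dimension of the target exceeds Hopf's bound by exactly one. So none of them is an identity, and yet they satisfy an associativity relation.
\end{remark}

\end{document}
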